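\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{\bf Nonlinear local Tur\'an inequalities for walks\\ and the spectral radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a graph with spectral radius $\lambda(G)$ and with $w_r(G)$ walks on $r\ge2$ vertices. Let $q_k$ be the proportion of these walks whose first edge lies in a clique of order $k$. The edge-local walk inequality of Liu, Sun, Wang, and Wu, which settled a conjecture of Kannan, Kumar, and Pragada, is equivalent to $\lambda^r(G)\le w_r(G)\sum_{k\ge2}q_k/(k(k-1))$. We show that every proportion can be squared:
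$$\lambda^r(G)\le w_r(G)\sum_{k\ge2}\frac{q_k^2}{k(k-1)}.$$
This is a strict improvement unless all edges have the same local clique number. The exponent $2$ is best possible for every $r\ge2$, and we determine the graphs attaining equality. When walks are classified by the smaller of the local clique numbers of their first two vertices, we find the optimal bound that is valid for all $r\ge2$, for every distribution of these numbers. We also prove its edge version for $K_5$-free graphs and for graphs whose edges have at most two local clique numbers. The main tool is a nonlinear weighted spectral Tur\'an theorem, proved by testing an extremal weighting against a maximum clique.
\end{abstract}

\section{Introduction}

We consider finite simple graphs with at least one edge. The adjacency matrix of a graph $G$ is $A(G)$, its largest eigenvalue is $\lambda(G)$, and the clique number is $\omega(G)$. We write $w_r(G)$ for the number of walks on $r$ vertices, and $w_r(v)$ for the number of those that start at $v$. The orders of the largest cliques through a vertex $v$ and through an edge $uv$ are $c_G(v)$ and $c_G(uv)$.

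Nikiforov~\cite{N06} proved that $\lambda^r(G)\le(1-1/\omega(G))w_r(G)$ for all $r\ge1$. The cases $r=1$ and $r=2$ are the spectral Tur\'an theorems of Wilf~\cite{Wilf} and Nikiforov~\cite{N02}. Brada\v{c}~\cite{Bradac} and Malec and Tompkins~\cite{MT} showed that the clique number in Tur\'an's theorem can be replaced by the local clique numbers $c_G(uv)$. Liu and Ning~\cite{LN25,LN26} localized the two spectral theorems, and Kannan, Kumar, and Pragada~\cite{KKP} conjectured that
\begin{equation}\label{eq:kkp}
\lambda^r(G)\le\sum_{v\in V(G)}w_r(v)\Bigl(1-\frac1{c_G(v)}\Bigr)
\end{equation}
for every $r$. Liu, Sun, Wang, and Wu deduced the cases $r\ge2$ from an inequality for edges. To state it, put $w_r(uv)=w_{r-1}(u)+w_{r-1}(v)$. This is the number of walks on $r$ vertices whose first edge is $uv$.

\begin{theorem}[Liu--Sun--Wang--Wu~\cite{LSWW}]\label{thm:old}
For every graph $G$ and every $r\ge2$,
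\begin{equation}\label{eq:old}
\lambda^r(G)\le\sum_{e\in E(G)}w_r(e)\Bigl(1-\frac1{c_G(e)}\Bigr).
\end{equation}
Up to isolated vertices, equality holds exactly for the regular complete multipartite graphs and, when $r$ is even, also for all complete bipartite graphs.
\end{theorem}

Several related results are known. Xie and Liu~\cite{XL} carried \eqref{eq:kkp} over to signed graphs. Nikiforov's walk inequality was extended to trees by Chao and Yu~\cite{CY}, and to color-critical forbidden graphs by Li~\cite{Li}. For $r=1$, Jayarajan, Kannan, Pragada, and Roy~\cite{JKPR} replaced $\lambda(G)$ in \eqref{eq:kkp} by the square root of the positive square energy. For $r=2$ and non-complete $G$, the square of the second largest eigenvalue may be added to the left side of \eqref{eq:old}. This is due to Shaik, following the proof of the Bollob\'as--Nikiforov conjecture by Coutinho, Liu, Spier, Tang, and Zhang; see~\cite{ZY}.

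Our aim is to lower the right side of \eqref{eq:old} using only the data that already appear in it. Complete graphs show that no coefficient $1-1/k$ can be decreased, so a better bound has to be nonlinear. For $k\ge2$, define
$$
q_k=\frac1{w_r(G)}\sum_{e:\,c_G(e)\ge k}w_r(e).
$$
Then $1=q_2\ge q_3\ge\cdots\ge0$. Since $1-1/c=\sum_{k=2}^c1/(k(k-1))$, the right side of \eqref{eq:old} equals $w_r(G)\sum_{k\ge2}q_k/(k(k-1))$. Our main result replaces each $q_k$ by its square.

\begin{theorem}[Quadratic edge-local walk inequality]\label{thm:main}
For every graph $G$ and every $r\ge2$,
\begin{equation}\label{eq:main}
\lambda^r(G)\le w_r(G)\sum_{k\ge2}\frac{q_k^2}{k(k-1)}.
\end{equation}
Equality holds exactly for the graphs listed in Theorem~\ref{thm:old}.
\end{theorem}

The bound \eqref{eq:main} is strictly smaller than \eqref{eq:old} whenever $c_G$ is not constant on $E(G)$. For $r=2$, it improves the edge-local spectral Tur\'an theorem of Liu and Ning~\cite{LN26}.

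One may go further and ask for the best function of the proportions. Call $y=(y_2,y_3,\dots)$ a \emph{profile} if it is nonnegative, nonincreasing and eventually zero, and $y_2>0$. If $y_k=0$ for all $k>\omega$, set
\begin{equation}\label{eq:def}
\Gamma(y)=\frac1{y_2}\sum_{k=2}^{\omega}\frac{y_k^2}{k(k-1)},
\qquad
\Lambda(y)=\max_{b}\frac{b_1y_2+b_2y_3+\dots+b_{\omega-1}y_\omega}{1+b_1^2+\dots+b_{\omega-1}^2},
\end{equation}
where $b$ ranges over probability vectors. Thus \eqref{eq:main} reads $\lambda^r(G)\le w_r(G)\Gamma(q)$. Let $p_k$ be the proportion of walks $v_1v_2\dots v_r$ with $\min\{c_G(v_1),c_G(v_2)\}\ge k$.

\begin{theorem}[Optimal local walk inequalities]\label{thm:opt}
Let $G$ be a graph and let $r\ge2$.
\begin{enumerate}
\item[\rm(i)] We have $\lambda^r(G)\le w_r(G)\Lambda(p)$.
\item[\rm(ii)] If $G$ is $K_5$-free, or if $c_G$ takes at most two values on $E(G)$, then $\lambda^r(G)\le w_r(G)\Lambda(q)$.
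\end{enumerate}
\end{theorem}

The next theorem says in what sense these results are best possible.

\begin{theorem}[Sharpness]\label{thm:sharp}\leavevmode
\begin{enumerate}
\item[\rm(i)] Let $r=2$, and let $y$ be a profile with $y_2=1$. There are graphs $G_N$ of bounded clique number whose profiles $p$ and $q$ both tend to $y$, and for which $\lambda^2(G_N)/w_2(G_N)\to\Lambda(y)$.
\item[\rm(ii)] Let $\alpha>2$. For every $r\ge2$, inequality \eqref{eq:main} becomes false if $q_3^2$ is replaced by $q_3^\alpha$. For $r=2$, it becomes false if any one term $q_k^2$ with $k\ge3$ is replaced by $q_k^\alpha$.
\end{enumerate}
\end{theorem}

So $\Lambda$ is the smallest continuous function for which Theorem~\ref{thm:opt}(i) holds for all $r\ge2$. Theorems~\ref{thm:main} and~\ref{thm:sharp}(i) also give $\Lambda\le\Gamma$, and hence Theorem~\ref{thm:opt}(i) strengthens \eqref{eq:kkp}. We have not been able to remove the hypothesis in Theorem~\ref{thm:opt}(ii); see Conjecture~\ref{conj}.

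The passage from walks to weighted graphs uses the Markov-chain estimate of~\cite{LSWW}. There it is combined with the linear weighted inequality of Liu and Ning~\cite{LN25}, and our contribution is a nonlinear replacement for that inequality. We take an extremal weighting and sum its stationarity conditions over a maximum clique. Counting neighbors in a maximum clique is a classical device, used for the local Tur\'an theorem in~\cite{MT}. Here we spread the count over the edges, and use the fact that the ends of an edge with small local clique number cannot both have many neighbors in the clique.

Section~\ref{sec:weighted} contains the weighted inequality. The three theorems are proved in Section~\ref{sec:walks}, and Section~\ref{sec:compare} compares the bounds.

\section{A weighted estimate from a maximum clique}\label{sec:weighted}

We begin with some notation. The value $\Lambda(y)$ does not depend on the choice of $\omega$ in \eqref{eq:def}. Indeed, $s/(1+s^2\|b\|^2)$ increases on $0\le s\le1$ for every probability vector $b$, so nothing is gained by giving weight to zero terms of $y$. Both $\Gamma$ and $\Lambda$ are continuous, homogeneous of degree one, at least $y_2/2$, and nondecreasing in each of $y_3,y_4,\dots$.

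A \emph{weighting} of $G$ is a nonzero function $\rho:E(G)\to\mathbb R_{\ge0}$. Let $A_\rho$ be the symmetric matrix with entry $\sqrt{\rho_{uv}/2}$ at each edge $uv$ and zero elsewhere, and let $\lambda(A_\rho)$ be its largest eigenvalue. Given integer labels $\ell(e)\ge2$ on the edges, define the profile $y(\rho)$ by
$$y_k(\rho)=\sum_{e:\,\ell(e)\ge k}\rho_e.$$

\begin{theorem}\label{thm:weighted}
Every weighting $\rho$ of a graph $G$ satisfies $\lambda^2(A_\rho)\le\Phi(y(\rho))$ in each of the following cases.
\begin{enumerate}
\item[\rm(a)] $\Phi=\Gamma$ and $\ell(e)=c_G(e)$.
\item[\rm(b)] $\Phi=\Lambda$ and $\ell(uv)=\min\{c_G(u),c_G(v)\}$.
\item[\rm(c)] $\Phi=\Lambda$ and, for a fixed integer $a\ge2$, we have $\ell(e)=\min\{a,\omega(G)\}$ if $c_G(e)\le a$, and $\ell(e)=\omega(G)$ otherwise.
\item[\rm(d)] $\Phi=\Lambda$, $\ell(e)=c_G(e)$, and $\omega(G)\le4$.
\end{enumerate}
If equality holds in {\rm(a)} and $\rho$ is positive, then $c_G$ is constant on $E(G)$.
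\end{theorem}

For the rest of this section we work in one of these cases, and write $\omega=\omega(G)$ and $d=\omega-1$. In every case $c_G(e)\le\ell(e)\le\omega$, and no label increases when we pass to a subgraph. For a profile $y$ that vanishes beyond $\omega$, put
$$h_k=\sum_{j=2}^k\frac{\partial\Phi}{\partial y_j}(y)\qquad(2\le k\le\omega).$$
When $y=y(\rho)$, the derivative of $\Phi(y(\rho))$ with respect to $\rho_e$ is $h_{\ell(e)}$.

\begin{lemma}\label{lem:h}
Let $y$ be a profile that vanishes beyond $\omega$, with $y_2=1$.
\begin{enumerate}
\item[\rm(i)] If $\Phi=\Gamma$, then $h_k=2\sum_{j=2}^k y_j/(j(j-1))-\Gamma(y)$.
\item[\rm(ii)] The maximum defining $\Lambda(y)$ is attained at a unique vector $b$, and $b_1\ge\dots\ge b_d$. With $\tau=(1-\|b\|^2)/2$, we have
\begin{equation}\label{eq:kkt}
y_{i+1}\le2\Lambda(y)(b_i+\tau)\quad(1\le i\le d),\qquad\text{with equality if }b_i>0.
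\end{equation}
If $\Phi=\Lambda$, then $h_k=S_{k-1}/D$, where $S_j=b_1+\dots+b_j$ and $D=1+\|b\|^2$.
\end{enumerate}
In both cases, $0<h_2\le\dots\le h_\omega$.
\end{lemma}

\begin{proof}[\bf Proof]
Part (i) follows by differentiation, and it gives $h_2=1-\Gamma(y)\ge1/\omega$.

In (ii), the maximizers are exactly the maximizers of the strictly concave function $\sum_ib_iy_{i+1}-\Lambda(y)(1+\|b\|^2)$ on the simplex. So $b$ is unique, and there is a number $\kappa$ with $y_{i+1}-2\Lambda(y)b_i\le\kappa$ for all $i$, with equality if $b_i>0$. Multiplying by $b_i$ and summing gives $\kappa=2\Lambda(y)\tau$. This proves \eqref{eq:kkt}, and shows that $b_i=\max\{0,y_{i+1}/(2\Lambda(y))-\tau\}$ is nonincreasing in $i$. The maximum of a compact family of linear functions is differentiable wherever the maximizer is unique. Hence $\partial\Lambda/\partial y_{i+1}=b_i/D$, and the formula for $h_k$ follows.
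\end{proof}

By homogeneity, Lemma~\ref{lem:h} shows that $\Phi(y(\rho))$ is strictly increasing in each $\rho_e$. Let $R=R(G)$ be the maximum of $\lambda^2(A_\rho)/\Phi(y(\rho))$ over all weightings of $G$. We call $(G,\rho)$ \emph{critical} if $G$ is connected, $\rho$ is positive, $\sum_e\rho_e=1$, and $\rho$ attains this maximum.

For a critical pair, we write $y=y(\rho)$ and evaluate $\Phi$ and $h_k$ at $y$. Euler's identity for homogeneous functions gives
\begin{equation}\label{eq:euler}
\sum_e\rho_eh_{\ell(e)}=\Phi.
\end{equation}
Put $\varphi(0)=0$ and $\varphi(t)=t/h_{t+1}$ for $1\le t\le d$. Given a clique $K$ of order $\omega$ and a vertex $u$, define
$$T_u=N_G(u)\cap K,\qquad t_u=|T_u|,\qquad f_u=\sum_{v\in T_u}\frac1{h_{\ell(uv)}}.$$
The set $T_u\cup\{u\}$ is a clique, so every edge from $u$ to $K$ has local clique number at least $t_u+1$. If $uv$ is an edge, then $(T_u\cap T_v)\cup\{u,v\}$ is also a clique. Therefore
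\begin{equation}\label{eq:types}
t_u\le c_G(u)-1\le d,\qquad f_u\le\varphi(t_u),\qquad t_u+t_v\le d+\ell(uv)-1\quad(uv\in E(G)).
\end{equation}

\begin{lemma}\label{lem:critical}
Let $(G,\rho)$ be critical, let $x$ be the positive unit Perron vector of $A_\rho$, and put $\pi_u=x_u^2$. Then
\begin{align}
2\pi_u\pi_v&=R\rho_{uv}h_{\ell(uv)}^2/\Phi&&\text{for every edge }uv,\label{eq:edge}\\
\sum_{u\in N_G(v)}\frac{\pi_u}{h_{\ell(uv)}}&=R&&\text{for every vertex }v.\label{eq:regular}
\end{align}
Moreover, for every clique $K$ of order $\omega$,
\begin{equation}\label{eq:key}
2\omega R\,\Phi=\sum_{uv\in E(G)}\rho_{uv}h_{\ell(uv)}(f_u+f_v).
\end{equation}
\end{lemma}

\begin{proof}[\bf Proof]
Put $Z=x^TA_\rho x=\sum_{uv\in E(G)}\sqrt{2\rho_{uv}\pi_u\pi_v}$, so that $Z^2=R\Phi$. By the Rayleigh principle, $\rho$ also maximizes $Z^2/\Phi$ when $x$ is held fixed. Differentiating the logarithm of this ratio with respect to $\rho_{uv}$ gives
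$$\mu_{uv}:=\frac{\sqrt{2\rho_{uv}\pi_u\pi_v}}{Z}=\frac{\rho_{uv}h_{\ell(uv)}}{\Phi}.$$
Squaring yields \eqref{eq:edge}, which can be written as $2\pi_u\pi_v/h_{\ell(uv)}=R\mu_{uv}$. The eigenvalue equation $A_\rho x=Zx$ says that $\sum_{u\in N_G(v)}\mu_{uv}=2\pi_v$. These two facts give \eqref{eq:regular}. Summing \eqref{eq:regular} over $v\in K$, we obtain
$$2\omega R=\sum_u2\pi_uf_u=\sum_{uv\in E(G)}\mu_{uv}(f_u+f_v),$$
which is \eqref{eq:key}.
\end{proof}

\begin{lemma}\label{lem:gamma}
In case {\rm(a)}, every critical pair has $R\le1$. The inequality is strict if $c_G$ is not constant on $E(G)$.
\end{lemma}

\begin{proof}[\bf Proof]
Write $\gamma_k=1-1/k$. By Lemma~\ref{lem:h}(i),
\begin{align}
h_j-h_{j-1}&=2y_j(\gamma_j-\gamma_{j-1})=\frac{2y_j}{j(j-1)}\qquad(3\le j\le\omega),\label{eq:step}\\
\gamma_k-h_k&=\sum_{j=2}^k\frac{(1-y_j)^2}{j(j-1)}+\sum_{j=k+1}^{\omega}\frac{y_j^2}{j(j-1)}\ge0.\label{eq:below}
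\end{align}
By \eqref{eq:below}, $\varphi(t)\ge t+1$ for $1\le t\le d$. Since $h_2\ge1/\omega$, we get $\varphi(1)\le\omega\le\varphi(d)$. We also have
\begin{equation}\label{eq:quasi}
\varphi(t)\le\max\{\varphi(1),\varphi(s)\}\qquad(0\le t\le s,\ 1\le s\le d).
\end{equation}
Indeed, if $\kappa$ denotes the maximum, then the sequence $\kappa h_{t+1}-t$ is concave on $1\le t\le s$ by \eqref{eq:step}, and it is nonnegative at both ends.

We claim that every edge $uv$ with $c_G(uv)=k$ satisfies
\begin{equation}\label{eq:claim}
h_k(f_u+f_v)\le2\omega\gamma_k-\omega(h_\omega-h_k).
\end{equation}
Let $\sigma=(h_\omega-h_k)/(\gamma_\omega-\gamma_k)$ if $k<\omega$, and let $\sigma=0$ if $k=\omega$. Define
$$L(t)=t-\frac{\sigma(t+1-k)}{k},\qquad M=1+\omega\Bigl(1-\frac2k\Bigr).$$
By \eqref{eq:step}, $0\le\sigma\le2$, so the affine function $L$ is nondecreasing. We have $L(d)=\omega-1-\omega(h_\omega-h_k)$, so the right side of \eqref{eq:claim} is $M+L(d)$. Also $L(k-1)=k-1\le M$, because $M-(k-1)=(k-2)(\omega-k)/k$.

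Let $k-1\le t\le d$. Since $y$ is nonincreasing, \eqref{eq:step} gives $h_{t+1}-h_k\ge\sigma(\gamma_{t+1}-\gamma_k)$. Hence
\begin{equation}\label{eq:line}
h_k\varphi(t)=t-\varphi(t)(h_{t+1}-h_k)\le t-(t+1)\sigma(\gamma_{t+1}-\gamma_k)=L(t).
\end{equation}

Suppose first that $t_u,t_v\ge k$. By \eqref{eq:types} and \eqref{eq:line},
$$h_k(f_u+f_v)\le L(t_u)+L(t_v)\le L(k-1)+L(d)\le M+L(d).$$
Otherwise we may assume that $t_u\le k-1$. We have $h_k\varphi(k-1)=k-1\le M$ and
$$h_k\varphi(1)=1+\frac{h_k-h_2}{h_2}\le1+2\omega(\gamma_k-\gamma_2)=M.$$
So $h_kf_u\le M$, by \eqref{eq:quasi} with $s=k-1$. By \eqref{eq:quasi} with $s=d$ and by \eqref{eq:line}, we also have $h_kf_v\le h_k\varphi(d)\le L(d)$. This proves \eqref{eq:claim}.

Put $\bar\gamma=\sum_e\rho_e\gamma_{c_G(e)}=\sum_jy_j/(j(j-1))$. Then $h_\omega=2\bar\gamma-\Gamma$. Substituting \eqref{eq:claim} into \eqref{eq:key} and using \eqref{eq:euler}, we find
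$$2\omega R\,\Gamma\le2\omega\bar\gamma-\omega(2\bar\gamma-\Gamma)+\omega\Gamma=2\omega\Gamma.$$
Thus $R\le1$.

Finally, suppose that some edge has local clique number $k<\omega$. Then $0<y_\omega<1$, so \eqref{eq:below} is strict for every index, and $h$ is strictly increasing. It follows that \eqref{eq:line} is strict for $t\ge k$. Both cases above apply \eqref{eq:line} with some $t\ge k$. Hence \eqref{eq:claim} is strict for this edge, and $R<1$.
\end{proof}

In the next proof we use the Motzkin--Straus theorem~\cite{MS}: if $H$ is $K_{k+1}$-free and $\pi$ is a nonnegative vector on $V(H)$, then $2\sum_{uv\in E(H)}\pi_u\pi_v\le(1-1/k)\bigl(\sum_{v\in V(H)}\pi_v\bigr)^2$.

\begin{lemma}\label{lem:lambda}
In cases {\rm(b)}, {\rm(c)} and {\rm(d)}, every critical pair has $R\le1$.
\end{lemma}

\begin{proof}[\bf Proof]
Suppose that $R>1$, and use the notation of Lemma~\ref{lem:h}(ii). Since $b$ is nonincreasing, $\varphi(t)=Dt/S_t$ is nondecreasing. Let $K$ be any clique of order $\omega$. If every edge $uv$ satisfied $f_u+f_v\le\varphi(\ell(uv)-1)+\varphi(d)$, then \eqref{eq:key}, \eqref{eq:euler} and \eqref{eq:kkt} would give
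\begin{align*}
2\omega R\,\Lambda&\le\sum_e\rho_e(\ell(e)-1)+\varphi(d)\Lambda=\sum_{i=1}^dy_{i+1}+dD\Lambda\\
&\le2\Lambda(1+d\tau)+d(2-2\tau)\Lambda=2\omega\Lambda,
\end{align*}
contrary to $R>1$. So some edge $uv$, with label $k$ say, satisfies
\begin{equation}\label{eq:bad}
f_u+f_v>\varphi(k-1)+\varphi(d)\ge\frac{k-1+d}{h_\omega}.
\end{equation}
As $\varphi$ is nondecreasing, this forces $t_u,t_v\ge k$. By \eqref{eq:types}, it follows that $k\le\omega-2$.

In case (b), \eqref{eq:types} gives $\min\{t_u,t_v\}\le k-1$, a contradiction. In case (c), we must have $k=a$. Every edge from $u$ or $v$ to $K$ then has label $\omega$. Thus $f_u+f_v=(t_u+t_v)/h_\omega$, and \eqref{eq:bad} contradicts \eqref{eq:types}.

It remains to treat case (d). Here $\omega=4$, $k=2$ and $t_u=t_v=2$. By \eqref{eq:bad}, some edge from $\{u,v\}$ to $K$ has label $3$. If it starts at $u$, then $T_u\cup\{u\}$ is a maximal clique. Since $K$ was arbitrary, \emph{every $K_4$ in $G$ shares an edge with a triangle that is a maximal clique}.

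Inequality \eqref{eq:bad} also gives $2\varphi(2)>\varphi(1)+\varphi(3)$, that is, $4/S_2>1/b_1+3$. In particular $S_2<1$, so all $b_i$ are positive. Put $\delta_1=b_1-b_2$, $\delta_2=b_2-b_3$ and $\delta_3=b_3$. Then
\begin{equation}\label{eq:delta}
(1-b_1)\delta_1-2b_1\delta_2=4b_1-S_2(1+3b_1)>0.
\end{equation}
Summation by parts gives
\begin{equation}\label{eq:abel}
\sum_{j=1}^3\delta_j\min\{j,t\}=S_t\quad(1\le t\le3),\qquad\sum_{j=1}^3\delta_jS_j=\|b\|^2.
\end{equation}

\smallskip
\noindent\emph{Step 1: some vertex meets both an edge of label $2$ and an edge of label $4$.}
Put $\xi=\sqrt{\delta_1}>0$ and $\eta=2b_3+1-\|b\|^2$, and note that $0<\eta\le4/3$. By \eqref{eq:kkt}, $y_2-y_3=2\Lambda\xi^2$ and $y_4=\Lambda\eta$. So \eqref{eq:edge} gives
$$\sum_{\ell(uv)=2}2\pi_u\pi_v=\frac{2Rb_1^2\xi^2}{D^2},\qquad\sum_{\ell(uv)=4}2\pi_u\pi_v=\frac{R\eta}{D^2}.$$
The edges of label $2$ form a triangle-free graph. By the Motzkin--Straus theorem, they cover a vertex set of $\pi$-weight more than $2b_1\xi/D$. Likewise, the edges of label $4$ cover a set of $\pi$-weight more than $\sqrt{4\eta/3}/D\ge\eta/D$. If these sets were disjoint, then \eqref{eq:abel} would give
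$$b_1\xi<\frac{D-\eta}2=\|b\|^2-b_3=b_1\xi^2+\delta_2S_2.$$
Using \eqref{eq:delta} and dividing by $\xi$, we would obtain
\begin{equation}\label{eq:xi}
b_1<b_1\xi+(1-b_1)\frac{\xi S_2}{2b_1}.
\end{equation}
Since $S_2\le2b_1$, this implies $b_1<\xi$. On the other hand, $(\xi S_2)^2=(b_1^2-b_2^2)S_2\le b_1^2$. So \eqref{eq:xi} also implies $b_1\xi>(3b_1-1)/2=\delta_1+\delta_2/2\ge\xi^2$, that is, $b_1>\xi$. This contradiction completes Step~1.

\smallskip
\noindent\emph{Step 2: a second combination of the equations \eqref{eq:regular}.}
Choose $K$ to contain an end of an edge of label $2$. Then for each $j\in\{1,2,3\}$ there is a maximal clique $J\cup\{z\}$ of order $j+1$ with $J\subset K$ and $|J|=j$. For a vertex $u$, let $\nu_u=\min_{v\in T_u}c_G(uv)-1$ if $T_u\ne\emptyset$, and let $\nu_u=1$ otherwise. Then $t_u\le\nu_u\le3$.

Fix $j$ and $u$, and put $s=|T_u\cap J|$ and $i=\min\{j,\nu_u\}\ge s$. We claim that
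\begin{equation}\label{eq:test}
\sum_{v\in T_u\cap J}\frac1{S_{c_G(uv)-1}}+\frac{S_j}{S_{c_G(uz)-1}}\le\frac{i}{S_{\nu_u}},
\end{equation}
where the second term is omitted if $uz\notin E(G)$. The sum is at most $s/S_{\nu_u}$, so we may assume that $uz\in E(G)$. Then $s<j$ by the maximality of $J\cup\{z\}$. The clique $(T_u\cap J)\cup\{u,z\}$ shows that $c_G(uz)\ge s+2$. Moreover $\nu_u>s$. This is clear if $t_u>s$ or $s=0$, and otherwise the same clique contains every edge from $u$ to $K$. Hence $i>s$, and
$$S_jS_{\nu_u}\le S_i\le(i-s)S_{s+1}.$$
So the second term in \eqref{eq:test} is at most $(i-s)/S_{\nu_u}$, which proves the claim.

Multiply \eqref{eq:test} by $\pi_u$ and sum over $u$. By \eqref{eq:regular},
$$\frac RD\,(j+S_j)\le\sum_u\pi_u\frac{\min\{j,\nu_u\}}{S_{\nu_u}}.$$
Now multiply by $\delta_j$ and sum over $j$. By \eqref{eq:abel}, the left side becomes $R$ and the right side becomes $1$. This contradicts $R>1$.
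\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:weighted}]
Fix one of the four cases, and suppose that some graph has $R(G)>1$. Take such a graph with the fewest edges and no isolated vertices, and let $\rho$ attain $R(G)$ with $\sum_e\rho_e=1$. If $\rho_e=0$ for some edge, delete that edge. If $\rho$ is positive and $G$ is disconnected, keep only a component that attains $\lambda(A_\rho)$. Either operation preserves $\lambda(A_\rho)$ and increases no label and no weight. So it does not increase $\Phi(y(\rho))$, and it produces a smaller counterexample. Hence $(G,\rho)$ is critical, which contradicts Lemma~\ref{lem:gamma} or Lemma~\ref{lem:lambda}.

Now suppose that equality holds in (a) with $\rho$ positive. Discard isolated vertices and scale $\rho$ to have sum $1$. If $G$ were disconnected, keeping only a component that attains $\lambda(A_\rho)$ would strictly decrease $\Gamma(y(\rho))$ and violate the inequality just proved. So $(G,\rho)$ is critical with $R=1$, and Lemma~\ref{lem:gamma} shows that $c_G$ is constant on $E(G)$.
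\end{proof}

\section{The nonlinear walk inequalities}\label{sec:walks}

The following estimate is due to Liu, Sun, Wang, and Wu~\cite{LSWW}. We include a short version of their Markov-chain argument.

\begin{lemma}[Liu--Sun--Wang--Wu~\cite{LSWW}]\label{lem:markov}
Let $r\ge2$, and put $\rho_e=w_r(e)$ for $e\in E(G)$. Then $\lambda^r(G)\le\lambda^2(A_\rho)$.
\end{lemma}

\begin{proof}[\bf Proof]
By passing to a component that attains $\lambda(G)$, we may assume that $G$ is connected. Write $A=A(G)$, $\lambda=\lambda(G)$ and $z_u=w_{r-1}(u)$, and let $x$ be the positive unit Perron vector of $A$. The matrix with entries $P_{uv}=(A^{r-2})_{uv}x_v/(\lambda^{r-2}x_u)$ is stochastic, and $x_u^2P_{uv}$ is symmetric in $u$ and $v$. Since $z_u=\lambda^{r-2}\sum_vP_{uv}x_u/x_v$, Jensen's inequality gives
$$\sum_ux_u^2\ln z_u\ge(r-2)\ln\lambda+\sum_{u,v}x_u^2P_{uv}(\ln x_u-\ln x_v)=(r-2)\ln\lambda.$$
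The numbers $2x_ux_v/\lambda$ form a probability distribution on $E(G)$, and $\sqrt{\rho_{uv}/2}\ge(z_uz_v)^{1/4}$. A second application of Jensen's inequality yields
$$\lambda(A_\rho)\ge x^TA_\rho x\ge\lambda\sum_{uv\in E(G)}\frac{2x_ux_v}{\lambda}(z_uz_v)^{1/4}\ge\lambda\exp\Bigl(\frac12\sum_ux_u^2\ln z_u\Bigr)\ge\lambda^{r/2},$$
as required.
\end{proof}

\begin{proof}[\bf Proof of Theorems~\ref{thm:main} and~\ref{thm:opt}]
Put $\rho_e=w_r(e)$, so that $\sum_e\rho_e=w_r(G)$. With the labels $c_G(e)$ we have $y(\rho)=w_r(G)\,q$, and with the labels of case (b) we have $y(\rho)=w_r(G)\,p$. Combine Lemma~\ref{lem:markov} with Theorem~\ref{thm:weighted}. Case (a) gives \eqref{eq:main}, case (b) gives Theorem~\ref{thm:opt}(i), and case (d) gives Theorem~\ref{thm:opt}(ii) for $K_5$-free graphs. If $c_G$ takes at most two values on $E(G)$, let $a$ be its smallest value. The labels of case (c) are then $c_G(e)$, and the rest of Theorem~\ref{thm:opt}(ii) follows.

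If equality holds in \eqref{eq:main}, then it holds in Theorem~\ref{thm:weighted}(a), so $c_G$ is constant on $E(G)$. For such graphs \eqref{eq:main} and \eqref{eq:old} coincide. All graphs listed in Theorem~\ref{thm:old} are of this kind, so the two inequalities have the same equality cases.
\end{proof}

The construction below is a nested version of the graphs that arise when one minimizes the number of edges in triangles; see F\"uredi and Maleki~\cite{FM} and Gruslys and Letzter~\cite{GL}.

\begin{proof}[\bf Proof of Theorem~\ref{thm:sharp}]
(i) Let $\omega$ be the last index with $y_\omega>0$. Write $\Lambda=\Lambda(y)$, and take $b$, $\tau$ and $S_j$ from Lemma~\ref{lem:h}(ii). Let $s$ be the number of positive entries of $b$, and put $b_{s+1}=0$. Take disjoint independent sets $B_1,\dots,B_s,C_1,\dots,C_s$ with
$$|B_i|=\lceil b_iN\rceil,\qquad|C_j|=\lceil(b_j-b_{j+1})N/S_j\rceil.$$
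Join any two of the sets $B_i$ completely, and join $C_j$ completely to $B_1\cup\dots\cup B_j$. Let $x$ equal $1$ on each $B_i$ and $S_j$ on $C_j$. The sum of $x$ over the neighbors of a vertex of $C_j$ is at least $S_jN$. For a vertex of $B_i$ it is at least $(1-b_i)N+\sum_{j\ge i}(b_j-b_{j+1})N=N$. Hence the spectral radius is at least $N$.

Up to errors $O(N)$, there are $\tau N^2$ edges among the sets $B_i$, each with local clique number $s+1$, and $(b_j-b_{j+1})N^2$ edges at $C_j$, each with local clique number $j+1$. By \eqref{eq:kkt}, for $2\le k\le s+1$ the number of edges in cliques of order $k$ is therefore
\begin{equation}\label{eq:count}
\frac{y_kN^2}{2\Lambda}+O(N).
\end{equation}

For $s+2\le k\le\omega$, \eqref{eq:kkt} gives $0<y_k\le2\Lambda\tau$. For each such $k$, put $\theta_k=\sqrt{y_k/(2\Lambda\tau)}$, add a new clique of order $k-s$, and join it completely to the first $\lceil\theta_kb_iN\rceil$ vertices of every $B_i$. Call the resulting graph $G_N$. Only $O(N)$ edges were added, and $\theta_k$ is nonincreasing in $k$. So \eqref{eq:count} now holds for all $2\le k\le\omega$, and $\omega(G_N)=\omega$. Every edge $uv$ of the original graph satisfies $c_{G_N}(uv)=\min\{c_{G_N}(u),c_{G_N}(v)\}$. Thus both $p$ and $q$ tend to $y$.

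Finally, $w_2(G_N)=N^2/\Lambda+O(N)$ and $\lambda(G_N)\ge N$, so $\liminf\lambda^2(G_N)/w_2(G_N)\ge\Lambda$. Theorem~\ref{thm:opt}(i) gives the matching upper bound.

\smallskip
(ii) Fix $r\ge2$, and let $G$ be $K_{N,N}$ with one edge added inside a part. The average degree gives $\lambda(G)\ge N+1/N$, so $\lambda^r(G)\ge N^r+rN^{r-2}$. Sorting walks by how often they use the new edge, we get
$$w_r(G)=2N^r+2(r-1)N^{r-2}+O(N^{r-3}).$$
Hence $\lambda^r(G)/w_r(G)\ge1/2+(1-o(1))/(2N^2)$. On the other hand, $q_4=0$, and $q_3=O(1/N)$ because only $2N+1$ edges lie in triangles. So $1/2+q_3^\alpha/6$ is too small for large $N$.

Now let $r=2$ and $k\ge3$. Consider the profile with $y_2=1$, $y_3=\dots=y_k=1-\varepsilon$ and $y_{k+1}=0$. The uniform vector $b$ shows that
$$\Lambda(y)\ge1-\frac1k-\frac{k-2}{k}\,\varepsilon=\Gamma(y)-O(\varepsilon^2).$$
Replacing $y_k^2$ by $y_k^\alpha$ lowers $\Gamma(y)$ by $(\alpha-2)\varepsilon/(k(k-1))+O(\varepsilon^2)$. For small $\varepsilon>0$ the result is less than $\Lambda(y)$, so the graphs from (i) violate the modified inequality.
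\end{proof}

\section{A comparison of the bounds}\label{sec:compare}

For every graph and every $r\ge2$, we now have
$$\frac{\lambda^r(G)}{w_r(G)}\le\sum_{k\ge2}\frac{q_k^2}{k(k-1)}\le\sum_{k\ge2}\frac{q_k}{k(k-1)}\le1-\frac1{\omega(G)}.$$
The three bounds are Theorem~\ref{thm:main}, Theorem~\ref{thm:old} and Nikiforov's inequality. Two examples show the size of the gain.

\begin{example}[$K_4$-free graphs]
Let $G$ be $K_4$-free with $m$ edges, of which $m_3$ lie in triangles. For $r=2$, Theorems~\ref{thm:opt}(ii), \ref{thm:main} and~\ref{thm:old} give, in this order,
$$\lambda^2(G)\le\frac{m+m_3+2\sqrt{m^2-mm_3+m_3^2}}{3}\le m+\frac{m_3^2}{3m}\le m+\frac{m_3}{3}.$$
For $K_{N,N}$ with one added edge, the last bound on $\lambda^2(G)-m$ is $(2N+1)/3$. The quadratic bound tends to $4/3$, and the first bound tends to the true limit $1$.
\end{example}

\begin{example}[Large cliques]
Suppose that half of the walks start with an edge in no triangle, and the other half with an edge in a clique of order $\omega(G)$. As $\omega(G)\to\infty$, Nikiforov's bound on $\lambda^r(G)/w_r(G)$ tends to $1$, and that of Theorem~\ref{thm:old} tends to $3/4$. Theorem~\ref{thm:main} gives $5/8$. Theorem~\ref{thm:opt}(ii) gives $(1+\sqrt2)/4\approx0.604$, which is optimal for $r=2$.
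\end{example}

By Theorems~\ref{thm:main} and~\ref{thm:sharp}, the best continuous bound in terms of $q$ that is valid for all $r\ge2$ lies between $\Lambda(q)$ and $\Gamma(q)$. We expect the lower value to be correct.

\begin{conjecture}\label{conj}
For every graph $G$ and every $r\ge2$, we have $\lambda^r(G)\le w_r(G)\Lambda(q)$.
\end{conjecture}

\end{document}
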